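\documentclass[11pt]{article}
\usepackage[toc,page]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Bi-orthogonal Laurent polynomials on the unit circle,\\
extended CMV ordering and a direct proof\\
of the Christoffel--Darboux formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Christoffel--Darboux formula of \'Alvarez-Fern\'andez and Ma\~nas, valid for
complex quasi-definite measures on the unit circle and for every extended
Cantero--Moral--Vel\'azquez ordering, is proved in a few lines from the
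definitions. The kernel, multiplied by the denominator of the formula, is
identified by its top coefficient and its moments. All but two of these numbers
vanish, and the remaining two are, up to an explicit factor, values of associated
Laurent polynomials. No recursion relation, shift matrix, commutator or
distinction of cases is needed, and a single finite matrix is inverted. The
reciprocal and Szeg\H{o} forms of the formula are then deduced without assuming
positivity.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the Christoffel--Darboux (CD) formula for orthogonal Laurent
polynomials on the unit circle, in the general form found by
\'Alvarez-Fern\'andez and Ma\~nas \cite[\S3.4]{AM}. That formula expresses the
kernel of the projection onto any space of truncated Laurent polynomials through
four associated Laurent polynomials. We give a shorter proof of it.

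We first fix the notation. The unit circle is $\T$, and
$\Lambda_{[p,q]}:=\operatorname{span}\{z^{-p},\dots,z^q\}$. If $f$ is a Laurent
polynomial, $\bar f$ is obtained by conjugating its coefficients, so that
$\bar f(\bar z)=\overline{f(z)}$. A complex Borel measure $\mu$ on $\T$ defines
the sesquilinear form
\begin{align*}
\langle f,h\rangle:=\oint_\T f(u)\bar h(u^{-1})\,\d\mu(u),
\end{align*}
which need not be Hermitian. The measure is \emph{quasi-definite} if
$\det(\langle u^i,u^j\rangle)_{i,j=0}^{l-1}\neq0$ for every $l\geq1$. We call the
numbers $\langle f,u^j\rangle$ the \emph{moments} of $f$. Multiplication by $u$
shifts them:
\begin{align}\label{shift}
\langle uf,u^j\rangle&=\langle f,u^{j-1}\rangle, & j&\in\Z.
\end{align}

For ordinary polynomials and positive measures on $\T$ the CD formula is due to
Szeg\H{o} \cite{Szego}. A version for Laurent polynomials in the
Cantero--Moral--Vel\'azquez (CMV) ordering \cite{CMV} was given by Cruz-Barroso
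and Gonz\'alez-Vera \cite{CG}. The usual proof establishes the Szeg\H{o}
recursion and then sums a telescoping series \cite[\S2]{Foot}. Bertola and
Gekhtman \cite{BG} do this with transfer matrices for generic moment
functionals, and Kozhan and Vaktn\"as \cite{KV1,KV2} do it for multiple
orthogonality. The proof in \cite{AM} goes through a semi-infinite shift matrix
$\Upsilon$. One shows that $\Upsilon$ commutes with the moment matrix, splits
this identity into blocks, multiplies on both sides by the inverse of the
truncated moment matrix, and computes the off-diagonal blocks of $\Upsilon$.
Another proof, for matrix measures in the CMV ordering, is in \cite{ArM}.

Two short proofs of Szeg\H{o}'s formula are known to us. The first computes the
kernel in two orthonormal bases of a space with one more dimension
\cite[\S2.2]{SimonBook}. It requires a second non-vanishing Toeplitz minor and
produces polynomials of equal degree. To reach the formula of \cite{AM} one must
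still pass to bi-orthogonal bases, apply the Szeg\H{o} recursion, and identify
the four associated polynomials. The second is Simon's operator proof
\cite[Theorem 3.3]{SimonCD}. It locates the range of a difference of projections
in a two-dimensional space, and then determines that operator by means of
self-adjointness, a trace and the Szeg\H{o} recursion. In matrix theory the CD
formula corresponds to the Gohberg--Semencul formula \cite{GS}. Heinig and Rost
\cite{HR} write the inverse of any non-singular Toeplitz matrix as a Bezoutian of
a basis of the same two-dimensional space; see \cite{Ptak} for a short treatment
of the Hankel case.

Our argument is closest to those of Simon and of Heinig and Rost, and the
two-dimensional space is not ours. Nor is the fact that the kernel has
orthogonality properties with respect to $(1-\bar zu)\d\mu(u)$, which is
classical for kernel polynomials; see for instance \cite[Lemma 2.2]{BMRV}. What
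we add is the choice of coordinates on that space, namely the top coefficient and
the lowest moment. Two of the associated polynomials of \cite{AM} form the basis
dual to these coordinates. The other two give, by their very definition, the
coordinates of the kernel multiplied by $1-\bar zu$. Thus no constant remains to
be determined, and the proof reduces to a table with three rows.

The paper is arranged as follows. \S\ref{main} contains the definitions and the
complete proof, which uses no result of \cite{AM}. In \S\ref{forms} we derive the
alternative forms of the formula. The proofs for that section, on which
\S\ref{main} does not depend, are collected in Appendix \ref{proofs}.

\section{Extended CMV ordering and the Christoffel--Darboux formula}\label{main}

In this section we recall the objects that enter the formula, with the
normalizations of \cite{AM}, and then prove it. The measure $\mu$ is assumed to
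be quasi-definite.

\subsection{The moment matrix and the kernel}

\begin{definition}
Given positive integers $n_+$ and $n_-$, the extended CMV ordering lists the
monomials in alternating blocks of $n_+$ non-negative and $n_-$ negative powers,
\begin{align*}
\chi(z)=(\chi^{(0)},\chi^{(1)},\dots)^\top
:=(1,z,\dots,z^{n_+-1},z^{-1},\dots,z^{-n_-},z^{n_+},\dots)^\top .
\end{align*}
Its moment matrix $g$ has entries $g_{i,k}:=\langle\chi^{(i)},\chi^{(k)}\rangle$.
\end{definition}

The CMV ordering is the case $n_+=n_-=1$. A superscript $[l]$ denotes truncation
to the indices $0,\dots,l-1$. From now on $l\geq1$ is fixed, and we write
\begin{align*}
X&:=\chi^{[l]}, & G&:=g^{[l]}.
\end{align*}
The entries of $X$ are $z^{-p},\dots,z^q$ in some order, where $p,q\geq0$ and
$p+q+1=l$. Hence $G$ is the $l\times l$ Toeplitz moment matrix with its rows and
columns permuted in the same way, and $\det G\neq0$. As this holds for every $l$,
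there is a Gauss--Borel factorization $g=S_1^{-1}S_2$, with $S_1$ lower
unitriangular and $S_2$ upper triangular and invertible.

\begin{definition}
The bi-orthogonal Laurent polynomials $\varphi_1^{(k)}$ and $\varphi_2^{(k)}$ are
the entries of $\Phi_1:=S_1\chi$ and $\Phi_2:=(S_2^{-1})^\dagger\chi$. The CD
kernel is
\begin{align*}
K^{[l]}(z,z'):=\sum_{k=0}^{l-1}\overline{\varphi_2^{(k)}(z)}\,\varphi_1^{(k)}(z').
\end{align*}
\end{definition}

The following identity is known as the ABC theorem \cite[\S2]{SimonCD}.

\begin{lemma}\label{ABC}
$K^{[l]}(z,z')=X(z)^\dagger G^{-1}X(z')$.
\end{lemma}
\begin{proof}
By triangularity the sum equals $X(z)^\dagger(S_2^{[l]})^{-1}S_1^{[l]}X(z')$, and
$G=(S_1^{[l]})^{-1}S_2^{[l]}$.
\end{proof}

\subsection{Associated Laurent polynomials}

Let $e_+,e_-\in\C^l$ be the unit columns that mark the positions of $z^q$ and
$z^{-p}$ in $X$. Let the row $r$ and the column $c$ have entries
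\begin{align*}
r_k&:=\langle u^{q+1},\chi^{(k)}\rangle, &
c_k&:=\langle\chi^{(k)},u^{-p-1}\rangle, & k&=0,\dots,l-1.
\end{align*}

\begin{definition}\label{associated}
The associated Laurent polynomials $A,B,C,D$ are given by
\begin{align*}
A(z)&:=z^{q+1}-rG^{-1}X(z), &
B(z)&:=e_-^\top G^{-1}X(z),\\
\overline{C(z)}&:=\bar z^{-p-1}-X(z)^\dagger G^{-1}c, &
\overline{D(z)}&:=X(z)^\dagger G^{-1}e_+ .
\end{align*}
\end{definition}

In \cite{AM} the positions of $z^{q+1},z^{-p-1},z^q,z^{-p}$ in $\chi$ are called
$l_{+1},l_{+2},(l-1)_{-1},(l-1)_{-2}$. So $r$ is the beginning of row $l_{+1}$ of
$g$, $c$ is the beginning of column $l_{+2}$, and Definition \ref{associated} is
the definition given there, with
\begin{align*}
A&=\varphi^{(l)}_{1,+1}, & B&=\varphi^{(l-1)}_{1,-2}, &
C&=\varphi^{(l)}_{2,+2}, & D&=\varphi^{(l-1)}_{2,-1}.
\end{align*}
(When $p=0$ we read $(l-1)_{-2}$ as $0$, the position of the monomial $1$.)

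\subsection{The Christoffel--Darboux formula}

\begin{theorem}[\'Alvarez-Fern\'andez and Ma\~nas]\label{CD}
For every quasi-definite complex measure on $\T$, every extended CMV ordering,
every $l\geq1$ and all $z,z'\neq0$,
\begin{align}\label{CDformula}
(1-z'\bar z)K^{[l]}(z,z')
=\bar z\,\overline{C(z)}\,B(z')-\bar z\,\overline{D(z)}\,A(z').
\end{align}
\end{theorem}

\begin{proof}
For any row $v\in\C^l$, linearity gives
\begin{align}\label{read}
\big(\langle vX,\chi^{(k)}\rangle\big)_{k=0}^{l-1}&=vG, &
\langle vX,u^{-p-1}\rangle&=vc, &
[u^q]\,vX&=ve_+,
\end{align}
where $[u^j]$ extracts the coefficient of $u^j$. Fix $z$ and let
$\kappa(u):=K^{[l]}(z,u)$. By Lemma \ref{ABC}, $\kappa=vX$ with
$v=X(z)^\dagger G^{-1}$, so \eqref{read} becomes
\begin{align}\label{kappa}
\langle\kappa,u^j\rangle&=\bar z^{j}\quad(-p\leq j\leq q), &
\langle\kappa,u^{-p-1}\rangle&=\bar z^{-p-1}-\overline{C(z)}, &
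[u^q]\,\kappa&=\overline{D(z)}.
\end{align}
Put $F(u):=(1-\bar zu)\kappa(u)$. Then $A,B,F\in\Lambda_{[p,q+1]}$, and
\begin{align*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
f & \quad[u^{q+1}]\,f\quad & \quad\langle f,u^{-p}\rangle\quad
  & \quad\langle f,u^j\rangle,\ -p<j\leq q\\ \hline
A & 1 & 0 & 0\\
B & 0 & 1 & 0\\
F & -\bar z\,\overline{D(z)} & \bar z\,\overline{C(z)} & 0
\end{array}
\end{align*}
Indeed, by \eqref{read} the rows of moments of $A$ and $B$ are $r-rG^{-1}G=0$ and
$e_-^\top$. The last row follows from \eqref{kappa}, because
$\langle F,u^j\rangle=\langle\kappa,u^j\rangle-\bar z\langle\kappa,u^{j-1}\rangle$
by \eqref{shift}.

Therefore $F-\bar z\,\overline{C(z)}B+\bar z\,\overline{D(z)}A$ gives zero in
every column. By the first column it equals $wX$ for some row $w$, and by the
other two $wG=0$. Thus $w=0$, which is \eqref{CDformula}.
\end{proof}

\paragraph{Observations}
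\begin{enumerate}
\item Division by $1-z'\bar z$ gives the formula as stated in \cite[\S3.4]{AM}.
The case $n_+=n_-=1$ is the CMV formula of \cite[\S2.6]{AM}, for both parities of
$l$.
\item The proof uses only \eqref{shift} and $\det G\neq0$. If Lemma \ref{ABC} is
taken as the definition of the kernel, \eqref{CDformula} holds for any linear
functional on Laurent polynomials whose Toeplitz minor of order $l$ is non-zero,
and for any order of the entries of $X$. This is the generality of the inversion
formulae in \cite{HR}.
\item Differentiating \eqref{CDformula} in $z'$ at $z'=\bar z^{-1}$ gives the
confluent formula
\begin{align*}
K^{[l]}(z,\bar z^{-1})
=\overline{D(z)}\,A'(\bar z^{-1})-\overline{C(z)}\,B'(\bar z^{-1}).
\end{align*}
\end{enumerate}

\paragraph{Example.}
Take $\d\mu=\pi^{-1}\cos\theta\,\d\theta$, where $u=\mathrm e^{\mathrm i\theta}$,
and $X=(1,z^{-1})^\top$. Then
$G=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, while the Toeplitz
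minors of orders $1$ and $3$ vanish. Neither the Szeg\H{o} recursion nor the
argument with two bases is available, but the proof above applies. We find
\begin{align*}
A&=z-z^{-1}, & B&=1, & C&=z^{-2}-1, & D&=z^{-1}, &
K^{[2]}(z,z')&=\bar z^{-1}+z'^{-1},
\end{align*}
and both sides of \eqref{CDformula} equal $\bar z^{-1}+z'^{-1}-\bar z-z'$.

\section{Alternative forms of the formula}\label{forms}

In \cite{AM} the associated polynomials are also written as reciprocals, for
positive measures, and as linear combinations of the bi-orthogonal polynomials.
We obtain both descriptions for quasi-definite measures.

\subsection{Reciprocal and Szeg\H{o} forms}

Let $P_k^{(1)}$ and $P_k^{(2)}$ be the monic polynomials of degree $k$ such that
$\langle P_k^{(1)},u^j\rangle=\langle u^j,P_k^{(2)}\rangle=0$ for $0\leq j<k$.
For a positive measure both are the Szeg\H{o} polynomial. Set
\begin{align*}
P_k^{(2)*}(z)&:=z^k\bar P_k^{(2)}(z^{-1}), &
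h_k&:=(S_2)_{k,k}=\frac{\det g^{[k+1]}}{\det g^{[k]}}, &
f^\sharp(z)&:=z^{q-p}\bar f(z^{-1}),
\end{align*}
with $\det g^{[0]}:=1$. Note that $f^{\sharp\sharp}=f$.

\begin{pro}\label{reciprocal}
The associated Laurent polynomials satisfy
\begin{align*}
C&=A^\sharp, & D&=B^\sharp, &
A&=z^{-p}P_l^{(1)}, & B&=h_{l-1}^{-1}z^{-p}P_{l-1}^{(2)*}.
\end{align*}
\end{pro}
\begin{proof}
See Appendix \ref{proofs}.
\end{proof}

Since $\overline{f^\sharp(z)}=\bar z^{q-p}f(\bar z^{-1})$, substitution in
\eqref{CDformula} gives

\begin{cor}
For a quasi-definite measure and $z'\bar z\neq1$,
\begin{align*}
K^{[l]}(z,z')
&=\bar z^{q-p+1}\,\frac{A(\bar z^{-1})B(z')-A(z')B(\bar z^{-1})}{1-z'\bar z}\\
&=h_{l-1}^{-1}\,\bar z^{q+1}z'^{-p}\,
\frac{P_l^{(1)}(\bar z^{-1})P_{l-1}^{(2)*}(z')
-P_l^{(1)}(z')P_{l-1}^{(2)*}(\bar z^{-1})}{1-z'\bar z}.
\end{align*}
\end{cor}

For a positive measure the second line is the last corollary of
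\cite[\S3.4]{AM}.

\subsection{Linear combination form}

\begin{pro}\label{combination}
With $s:=(l-1)_{-2}$ and $t:=(l-1)_{-1}$,
\begin{align*}
A&=\sum_{k=l}^{l_{+1}}(S_1^{-1})_{l_{+1},k}\,\varphi_1^{(k)}, &
B&=\sum_{k=s}^{l-1}(S_2^{-1})_{s,k}\,\varphi_1^{(k)},\\
C&=\sum_{k=l}^{l_{+2}}\overline{(S_2)_{k,l_{+2}}}\,\varphi_2^{(k)}, &
D&=\sum_{k=t}^{l-1}\overline{(S_1)_{k,t}}\,\varphi_2^{(k)}.
\end{align*}
\end{pro}
\begin{proof}
See Appendix \ref{proofs}.
\end{proof}

One of the two sums on the left has a single term: $A=\varphi_1^{(l)}$ if
$\chi^{(l)}=z^{q+1}$, and $C=\bar h_l\varphi_2^{(l)}$ if $\chi^{(l)}=z^{-p-1}$.
Likewise $D=\varphi_2^{(l-1)}$ if $\chi^{(l-1)}=z^q$, and
$B=h_{l-1}^{-1}\varphi_1^{(l-1)}$ if $\chi^{(l-1)}=z^{-p}$. The remaining two
polynomials are then given by $\sharp$. For a positive measure, where
$\varphi_2^{(k)}=h_k^{-1}\varphi_1^{(k)}$, these choices turn \eqref{CDformula}
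into the four expressions listed in the first corollary of \cite[\S3.4]{AM}.

\begin{appendices}
\section{Proofs}\label{proofs}

\paragraph{Proof of Proposition \ref{reciprocal}}
For a column $w\in\C^l$ we have
$(\langle\chi^{(k)},w^\dagger X\rangle)_{k=0}^{l-1}=Gw$. Take $w=G^{-1}c$ and
$w=G^{-1}e_+$. As $G$ is invertible, we see that
$C\in z^{-p-1}+\Lambda_{[p,q]}$ and $D\in\Lambda_{[p,q]}$ are characterized by
\begin{align}\label{dual}
\langle u^j,C\rangle&=0, & \langle u^j,D\rangle&=\delta_{j,q}, & -p&\leq j\leq q.
\end{align}
For every Laurent polynomial $f$,
\begin{align*}
\langle u^j,f^\sharp\rangle=\oint_\T u^{j+p-q}f(u)\,\d\mu(u)
=\langle f,u^{q-p-j}\rangle .
\end{align*}
The map $j\mapsto q-p-j$ reverses the interval $[-p,q]$ and sends $q+1$ to
$-p-1$. So, by the first two rows of the table, $A^\sharp$ and $B^\sharp$ have
the properties that characterize $C$ and $D$.

Next, $z^pA$ is monic of degree $l$, and by \eqref{shift} its moments of orders
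$0,\dots,l-1$ vanish. Hence $z^pA=P_l^{(1)}$. In the same way \eqref{dual} gives
$\langle u^j,u^pD\rangle=0$ for $0\leq j<l-1$. The coefficient of $z^{l-1}$ in
$z^pD$ is the conjugate of $e_+^\top G^{-1}e_+$. Deleting from $G$ the row and
the column of $z^q$ leaves the moment matrix of $l-1$ consecutive monomials,
whose determinant is $\det g^{[l-1]}$. By Cramer's rule
$e_+^\top G^{-1}e_+=h_{l-1}^{-1}$, and so
$z^pD=\bar h_{l-1}^{-1}P_{l-1}^{(2)}$. Finally
$B=D^\sharp=h_{l-1}^{-1}z^{q}\bar P^{(2)}_{l-1}(z^{-1})$, and $q=l-1-p$. \qed

\paragraph{Proof of Proposition \ref{combination}}
From $G^{-1}=(S_2^{[l]})^{-1}S_1^{[l]}$ we obtain
\begin{align*}
G^{-1}X&=(S_2^{[l]})^{-1}\Phi_1^{[l]}, &
X^\dagger G^{-1}&=(\Phi_2^{[l]})^\dagger S_1^{[l]},
\end{align*}
whose entries of indices $s$ and $t$, respectively, give $B$ and $\overline D$.
Because $g=S_1^{-1}S_2$ with triangular factors, $r(S_2^{[l]})^{-1}$ consists of
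the first $l$ entries of row $l_{+1}$ of $S_1^{-1}$, and $S_1^{[l]}c$ consists of
the first $l$ entries of column $l_{+2}$ of $S_2$. Therefore
\begin{align*}
rG^{-1}X&=\sum_{k<l}(S_1^{-1})_{l_{+1},k}\,\varphi_1^{(k)}, &
X^\dagger G^{-1}c&=\sum_{k<l}\overline{\varphi_2^{(k)}}\,(S_2)_{k,l_{+2}}.
\end{align*}
The same sums taken over all $k$ equal $z^{q+1}$ and $\bar z^{-p-1}$, since
$\chi=S_1^{-1}\Phi_1$ and $\chi^\dagger=\Phi_2^\dagger S_2$. Subtracting gives
$A$ and $\overline C$. \qed
\end{appendices}

\end{document}
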